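\documentclass[10pt,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Nonsingular cosmology from evolutionary quantum gravity:\\
a sharp volume bound for general potentials and anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that evolutionary quantum gravity keeps the Universe volume away from zero in a large class of homogeneous models, with no adiabatic or semiclassical approximation. The class contains the isotropic and the Bianchi class A Universes, including the Mixmaster, with a cosmological constant of either sign and any finite number of scalar fields having a smooth potential bounded from below. The result holds for every self-adjoint extension of the super-Hamiltonian, for every state and uniformly in time, within a sharp range of factor orderings. It follows from a pointwise bound on the probability density of the volume, whose constant depends neither on the potentials nor on the number of fields. For nonnegative potentials, a state with mean dust mass $\langle M\rangle\ge0$ and spread $\Delta M$ always has $\langle V\rangle\gtrsim G\hbar^2(\langle M\rangle+\Delta M)/(\Delta M)^2$, which is optimal up to a constant, and every state of positive dust energy bounces. No discretization of the volume is needed. We also point out that the polymer ground state previously proposed in this setting does not exist.
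\end{abstract}

\maketitle

\section{Introduction}

A dust fluid can serve as a clock for the quantum gravitational field \cite{KT,BK}. The Wheeler-DeWitt equation then becomes a Schr\"odinger equation, and one can ask for the probability that the Universe has a small volume at a given time.

Cianfrani, Montani and Pittorino \cite{CMP} addressed this question for a flat isotropic Universe with a negative cosmological constant and a massive scalar field. They found a bounce by dropping the scalar potential near the singularity, restricting the field momentum to $|k_{\phi\star}|<1/2$, fixing one boundary condition and following a particular wave packet. Larger momenta were regarded as singular, and the extension to Bianchi IX was left as a perspective. The Bianchi I model was then solved under a similar restriction on the momenta, and carried over qualitatively to Bianchi IX by neglecting the curvature potential \cite{MMC}.

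Much is now known about exactly solvable models. The pure dust Universe has been studied for all its boundary conditions \cite{Maeda,AHH}. The works closest to ours are those of Gryb and Th\'ebault \cite{GT} and of Gielen and Men\'endez-Pidal \cite{GM}, who construct self-adjoint dynamics for a free massless field of any momentum and obtain bouncing solutions. A solvable cyclic model with a general ordering is given in \cite{MSS}. These results support the conjecture of Gotay and Demaret \cite{GD} that unitary evolution is nonsingular whenever the clock reaches the classical singularity in a finite time.

Less is known when a potential prevents the separation of variables. Self-adjoint extensions exist \cite{PB}, but the dynamics is usually treated numerically or by approximations of Born-Oppenheimer type (see \cite{DM} for a recent example). The Mixmaster bounce of \cite{Ber}, for instance, rests on adiabatic or semiclassical schemes and on a repulsive term supplied by affine quantization. We refer to \cite{Th} for a review. To our knowledge, no quantitative bound on the volume, valid for all states and times, has been proved for a massive scalar field or for the full Bianchi IX potential.

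Here we prove such a bound. It applies to the complete Hamiltonian of \cite{CMP} and to all Bianchi class A models with self-interacting scalar fields. There is no restriction on the momenta, and the boundary condition at the singularity may couple different modes in an arbitrary way. The bound gives the optimal scaling of the minimal volume and the exact range of inverse powers of the volume whose expectation values stay bounded.

The paper is arranged in the following way. Sec.~\ref{II} fixes the framework and Sec.~\ref{III} gives the physical idea. In Sec.~\ref{IV} we define the models, state the main estimate and derive it, first at large volumes and then near the singularity. In Sec.~\ref{V} we deduce the minimal volume and the bounce, and we show that the bounds are sharp. Sec.~\ref{VI} concerns the polymer ground state and Sec.~\ref{VII} contains our conclusions. Two technical steps are proved in the appendix.

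\section{Evolutionary quantum cosmology}\label{II}

Let $V>0$ be the Universe volume, and let $q\in\mathbb R^n$, $n\ge0$, collect the anisotropies and the scalar fields. We regard the wave function as a function $\psi(V)$ with values in $L^2(\mathbb R^n)$. The norm and scalar product of this space are written $|\cdot|$ and $(\cdot,\cdot)$. Thus $|\psi(V)|^2$ is the probability density of the volume and
\begin{equation}
\|\psi\|^2=\int_0^\infty|\psi(V)|^2\,dV .
\end{equation}
We set the speed of light, $\hbar$ and $6\pi G$ equal to one. In the proper time of the dust the evolution is
\begin{equation}
i\partial_t\psi_t=\hat{\mathcal H}\psi_t,\qquad \psi_t=e^{itM}\psi,\qquad M=-\hat{\mathcal H},
\end{equation}
where $\hat{\mathcal H}$ is the super-Hamiltonian and $M$ is the total dust mass.

In all our models $M$ is real and symmetric on $C_c^\infty((0,\infty)\times\mathbb R^n)$, so it has self-adjoint extensions by von Neumann's theorem \cite{RS}. The domain of each extension is contained in
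\begin{equation}
\mathcal D=\{\psi\in L^2:\ M\psi\in L^2\text{ in the sense of distributions}\}.
\end{equation}
We work on $\mathcal D$, and therefore never have to choose a boundary condition. The quantity to be estimated is
\begin{equation}
P_t(v)=\int_0^v|\psi_t(V)|^2\,dV,
\end{equation}
the probability of finding a volume smaller than $v$ at time $t$.

\section{Physical motivation}\label{III}

Unitarity alone gives $\langle V\rangle_t>0$ at each instant, since a normalized state cannot be supported at $V=0$. It gives no size for the minimal volume, and it does not exclude that $\langle V\rangle_t$ tends to zero along a sequence of cycles. In atomic physics such a collapse is excluded by the positive kinetic energy of a localized state. That argument is unavailable here, because the kinetic terms of $V$ and $q$ have opposite signs and can cancel.

We use instead the conserved \emph{spread} of the dust mass. That the uncertainty principle protects a unitary cosmology was stressed in \cite{GT}. In our setting, the instant at which the Universe crosses a given volume is uncertain by at least $1/\Delta M$. One therefore expects
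\begin{equation}\label{heur}
|\dot V|\times(\text{probability density of }V)\lesssim\Delta M .
\end{equation}
A large field momentum or a steep potential increases $|\dot V|$, and should make small volumes less likely.

This is only a guide, and it plays no role in the proof. The left-hand side of \eqref{heur} is the sum of the expanding and contracting fluxes, whereas the continuity equation controls their difference. The sum is the adiabatic invariant of the Wheeler-DeWitt equation, read as a wave equation in $\ln V$. We shall correct it so that it obeys an exact differential inequality. Corrected energies are a standard tool for wave equations with time-dependent coefficients (see {\it e.g.} \cite{GG}), and the gain of half a derivative implicit in \eqref{heur} is known as local smoothing for Klein-Gordon operators \cite{Taira}. What is needed here is a version that holds down to $V=0$, for noncommuting operators, and uniformly in the potential.

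\section{The model}\label{IV}

We consider the operators
\begin{equation}\label{M}
M=-\frac1V\Big[(V\partial_V)^2-\nu^2+A(V)-B(V)\Big],
\end{equation}
where
\begin{equation}\label{AB}
A(V)=-\Delta_q+\sum_jV^{\gamma_j}U_j(q),\qquad B(V)=(b_1V)^{4/3}+(b_2V)^2 .
\end{equation}
The sum is finite, and our only assumptions are
\begin{equation}\label{hyp}
U_j\in C^\infty(\mathbb R^n),\qquad U_j\ge0,\qquad 0\le\gamma_j\le2,\qquad b_1,b_2\ge0,\qquad 0\le\nu<\tfrac12 .
\end{equation}
No growth condition is imposed on the $U_j$. We put $b=\max(b_1,b_2)$, and define functions of $A(V)$ through its Friedrichs extension. The parameter $\nu$ labels the ordering $V^{-\nu}p_VV^{1+2\nu}p_VV^{-\nu}$ of $Vp_V^2$. The class contains the following cases.

\begin{description}
\item[a)] The Hamiltonian of \cite{CMP} is, in our units,
\begin{equation}
\hat{\mathcal H}=\tfrac14\partial_\rho^2-\tfrac34\Lambda\rho^2-\frac{1}{2\rho^2}\partial_\phi^2+\tfrac12m_\phi^2\rho^2\phi^2
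\end{equation}
on $L^2(d\rho\,d\phi)$. With $V=\rho^2$, $q=\sqrt2\phi$ and $\Psi\propto\sqrt\rho\,\psi$, it takes the form \eqref{M} with $\nu=1/4$, $A=-\partial_q^2+m_\phi^2V^2q^2/4$, $b_1=0$ and $b_2=\sqrt{3\Lambda}/2$.

\item[b)] Any smooth scalar potential bounded from below, with the cosmological constant included, gives a term with $\gamma=2$. If its infimum is negative, we move that constant into $B$. A fluid of positive energy density $\propto V^{\gamma-2}$ gives a constant $U_j$; radiation has $\gamma=2/3$.

\item[c)] In a Bianchi class A model the Misner anisotropies enter as $q_\pm=3\beta_\pm$. The spatial curvature contributes $-\frac38V^2\,{}^{(3)}\!R=V^{4/3}U(q_\pm)$, with $U$ smooth. One has $U\ge0$ except in type IX, where $U$ is bounded from below \cite{Wald,Misner}. Thus $b_1$ is needed only for Bianchi IX and for the closed isotropic Universe.
\end{description}

To state the result, we introduce the nonincreasing weight
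\begin{equation}
w_\nu(s)=\begin{cases}s^{-\nu}\min\{1-\ln s,\,1/\nu\},&0<s<1,\\ 1,&s\ge1,\end{cases}
\end{equation}
with $1/0=\infty$. Throughout, $c$ denotes a positive numerical constant, which may change from line to line, and $c_\nu$ one that depends only on $\nu$.

\medskip
\noindent{\bf Main estimate.} {\it Assume \eqref{hyp}. Let $m\ge0$, $\mu>0$, $\mu\ge b$, and for $\psi\in\mathcal D$ put
\begin{equation}\label{N}
\mathcal N=\mu\|\psi\|^2+\mu^{-1}\|(M-m)\psi\|^2 .
\end{equation}
Then, for almost every $V$,
\begin{align}
|\psi(V)|^2&\le c\,\mathcal N\,w_\nu\big((\mu+m)V\big)^2,\label{main1}\\
\big|(A(V)+mV)^{1/4}\psi(V)\big|^2&\le c\,\mathcal N\,w_\nu\big((\mu+m)V\big)^2+c\,\mu V|\psi(V)|^2 .\label{main2}
\end{align}
The constant $c$ is the same for all the models \eqref{M}.}
\medskip

Every self-adjoint dynamics conserves $\mathcal N$, so these bounds hold at all times. The second one is the precise form of \eqref{heur}. The rest of this section contains the proof.

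\subsection{The corrected flux}

The unitary rescaling $\psi(V)\to\mu^{-1/2}\psi(V/\mu)$ preserves the class \eqref{hyp} and divides $M$, $m$ and $b$ by $\mu$. We may thus take $\mu=1$ and $b\le1$. Let $x=\ln V$, let a prime denote $d/dx$, and put $f=(M-m)\psi$. Then
\begin{equation}\label{wave}
\psi''+(Q-h)\psi=-Vf,\qquad Q=A+mV+(6+V)^2,\qquad h=(6+V)^2+B+\nu^2 .
\end{equation}
Since $B\le V+2V^2$ and $0\le B'\le2B$, the scalar function $h$ satisfies
\begin{equation}\label{h}
36\le h\le3(6+V)^2,\qquad 0\le h'\le6V(6+V).
\end{equation}
The operator $Q$ is a sum of powers $V^\gamma$, $0\le\gamma\le2$, with nonnegative operator coefficients. Hence
\begin{equation}\label{Q}
0\le Q'\le2Q,\qquad 0\le Q''\le2Q' .
\end{equation}

We first suppose that these coefficients are Hermitian matrices of any finite size and that $\psi$ is smooth. No constant will depend on the size, and in the appendix we pass from this case to $\mathcal D$.

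Let $\Omega=Q^{1/2}\ge6+V$, and define the Hermitian matrices $C$ and $R$ by
\begin{equation}\label{C}
\Omega C+C\Omega=\Omega',\qquad R=C'-C^2 .
\end{equation}
For a single mode, $C=\Omega'/2\Omega$ accounts for the usual WKB amplitude. We show in the appendix that \eqref{Q} implies
\begin{equation}\label{ineq}
0\le\Omega'\le\Omega,\qquad 0\le C\le\tfrac12,\qquad |(\eta,R\xi)|\le6\,|C^{1/2}\eta|\,|C^{1/2}\xi| .
\end{equation}
In terms of $p=\psi'+C\psi$, Eq.~\eqref{wave} reads
\begin{equation}\label{sys}
\psi'=p-C\psi,\qquad p'=Cp-(Q-h)\psi+R\psi-Vf .
\end{equation}

For a scalar function $\sigma(x)>0$ with $0\le\sigma'\le2\sigma$, we define $S_\sigma=(\Omega+\sigma)^{-1}$ and
\begin{equation}
E_\sigma=(p,S_\sigma p)+\big(\psi,(Q-h)S_\sigma\psi\big),\qquad
D_\sigma=\big(S_\sigma\psi,(2\Omega'+2\sigma C+\sigma')S_\sigma\psi\big).
\end{equation}
By \eqref{ineq},
\begin{equation}\label{D}
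0\le D_\sigma\le3(\psi,S_\sigma\psi)\le3|\psi|^2/\sigma .
\end{equation}
Write $S=S_\sigma$ and denote anticommutators by braces. We have $S'=-S(\Omega'+\sigma')S$, while \eqref{C} gives $\{C,S\}=S(\Omega'+2\sigma C)S$. Therefore
\begin{align}
S'+\{C,S\}&=S(2\sigma C-\sigma')S,\nonumber\\
S'-\{C,S\}&=-S(2\Omega'+2\sigma C+\sigma')S,\label{ids}\\
(QS)'-\{C,QS\}&=\Omega S(2\sigma C-\sigma')S\Omega .\nonumber
\end{align}
The third line follows from the second by using $QS=\Omega-\sigma+\sigma^2S$ and $C=S(\Omega C\Omega+\sigma\Omega'+\sigma^2C)S$. When we differentiate $E_\sigma$ with \eqref{sys}, the terms $\pm2\re(p,(Q-h)S\psi)$ cancel. We obtain the exact identities
\begin{align}
E_\sigma'={}&\big(Sp,(2\sigma C-\sigma')Sp\big)+\big(S\Omega\psi,(2\sigma C-\sigma')S\Omega\psi\big)\nonumber\\
&+hD_\sigma-h'(\psi,S\psi)+2\re(Sp,R\psi-Vf),\label{Eprime}\\
(\psi,S\psi)'={}&2\re(S\psi,p)-D_\sigma .\label{Sprime}
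\end{align}

We use two choices of $\sigma$. The first is the constant $\sigma=6$, for which we write $D=D_6$. Put
\[
\alpha_1=|C^{1/2}S_6p|,\qquad \alpha_2=|C^{1/2}S_6\Omega\psi|,\qquad \alpha_3=|C^{1/2}S_6\psi| .
\]
The first line of \eqref{Eprime} equals $12(\alpha_1^2+\alpha_2^2)$, and $D\ge12\alpha_3^2$. Since $\psi=S_6\Omega\psi+6S_6\psi$,
\begin{equation}
2|(S_6p,R\psi)|\le12\alpha_1(\alpha_2+6\alpha_3)\le12\alpha_1^2+6\alpha_2^2+18D .
\end{equation}
The nonadiabatic term is thus entirely absorbed by the positive ones. With \eqref{h} and $S_6\le\Omega^{-1}\le(6+V)^{-1}$ we get
\begin{equation}\label{E6}
E_6'\ge18D-6V|\psi|^2-2V|\Omega^{-1}p|\,|f| .
\end{equation}

The second choice provides a high-frequency cutoff, which is needed because we do not know in advance that a state in $\mathcal D$ has finite flux. Fix $x_-\le0$ and let
\begin{equation}\label{lambda}
\lambda=\frac{\lambda_0V^2}{1+V},\qquad \lambda_0\ge12(1+e^{-x_-})^3 .
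\end{equation}
For $x\ge x_-$ we have $\lambda\ge12(1+V)^2/V$. Moreover $\lambda'=\lambda+\lambda/(1+V)$, so that $\lambda'-2\lambda C\ge\lambda/(1+V)$. From \eqref{h}, \eqref{ineq} and \eqref{D},
\[
hD_\lambda\le cV|\psi|^2,\qquad
2|(S_\lambda p,R\psi)|\le6|S_\lambda p|\,|\psi|\le\frac{\lambda}{1+V}|S_\lambda p|^2+V|\psi|^2 .
\]
Eq.~\eqref{Eprime} then gives $-E_\lambda'\ge-cV|\psi|^2-2V|\Omega^{-1}p|\,|f|$.

The corrected flux is the difference
\begin{equation}\label{F}
F=E_6-E_\lambda=(p,\Gamma p)+\big(\psi,(Q-h)\Gamma\psi\big),\qquad \Gamma=S_6-S_\lambda=(\lambda-6)S_6S_\lambda .
\end{equation}
Here $\Gamma$ is a function of $\Omega$, with $0\le\Gamma\le\Omega^{-1}$ and $\Gamma\le\lambda\Omega^{-2}$. We have proved that
\begin{equation}\label{mono}
F'\ge18D-cV\big(|\psi|^2+|f|^2+|\Omega^{-1}p|^2\big),\qquad x\ge x_- .
\end{equation}
We shall also need $y=(\psi,\Gamma\psi)$. By \eqref{Sprime} and $D_\lambda\ge0$,
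\begin{equation}\label{y}
-y'\le2|(\psi,\Gamma p)|+D .
\end{equation}

\subsection{Large volumes}

Let $N(x_1,x_2)=\int_{x_1}^{x_2}V(|\psi|^2+|f|^2)\,dx$, which is at most $\mathcal N$. We first show that
\begin{equation}\label{virial}
\int_{x_1}^{x_2}V|\Omega^{-1}p|^2\,dx\le c\,N(x_1-1,x_2+1).
\end{equation}
Take a smooth cutoff $0\le\chi\le1$, equal to one on $[x_1,x_2]$ and supported in $[x_1-1,x_2+1]$, with $|\chi'|\le2$. Eqs.~\eqref{wave}--\eqref{Q} give
\[
|Q^{-1}\psi''|\le4|\psi|+|f|,\qquad |(\psi,(Q^{-1})'\psi')|\le2|\psi|\,|\Omega^{-1}\psi'| .
\]
The derivative of $V\chi^2\re(\psi,Q^{-1}\psi')$ integrates to zero, and hence
\[
\int V\chi^2|\Omega^{-1}\psi'|^2dx\le\int V\chi^2|\psi|\,(4|\psi|+|f|)\,dx+c\int V\chi\,|\psi|\,|\Omega^{-1}\psi'|\,dx .
\]
The Cauchy-Schwarz inequality and $|\Omega^{-1}p|\le|\Omega^{-1}\psi'|+|\psi|$ now yield \eqref{virial}.

Fix $X\ge1$. From $\Gamma\le\lambda\Omega^{-2}$ we have $F\le\lambda_0V(|\Omega^{-1}p|^2+|\psi|^2)$. By \eqref{virial}, there is a point of $[X,X+1]$ at which $F\le c\lambda_0N(X-1,X+2)$. Integrating \eqref{mono} up to this point, we find
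\begin{equation}\label{flux}
F(x)+18\int_x^XD\,dx'\le cZ,\qquad x_-\le x\le X,
\end{equation}
where
\begin{equation}\label{Z}
Z=N(x_--1,X+2)+\lambda_0N(X-1,X+2).
\end{equation}
The integration proceeds from large volumes towards small ones, which is why the boundary condition at $V=0$ never enters. All the following bounds refer to $x\in[x_-,X]$.

Next, $y\le|\psi|^2$, while \eqref{D} and \eqref{y} give $-y'\le2|\psi|\,|\Omega^{-1}p|+|\psi|^2$. We integrate this from $x$ to $x'$, average over $x'\in[x,x+1]$ and use \eqref{virial}. The result is
\begin{equation}\label{ylarge}
y\le cZ/V .
\end{equation}

Finally, let $Y$ be any matrix with $0\le Y\le\Omega$ and $Y\le\lambda$. Since $\Omega\ge6$, $\lambda\ge12$ and $s\mapsto\lambda s/(\lambda+s)$ is operator monotone,
\[
Q\Gamma\ge\frac14\,\frac{\lambda\Omega}{\lambda+\Omega}\ge\frac14\,\frac{\lambda Y}{\lambda+Y}\ge\frac Y8 .
\]
By \eqref{F} we have $(\psi,Q\Gamma\psi)\le F+hy$, so that
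\begin{equation}\label{Y}
(\psi,Y\psi)\le cZ+c(6+V)^2y .
\end{equation}
The choice $Y=6+V$, together with \eqref{ylarge}, gives $|\psi|^2\le cZ$ for $V\ge1$.

\subsection{Close to the singularity}

For $V\le1$ the same choice of $Y$ gives $|\psi|^2\le c(Z+y)$, and it remains to estimate $y$. In this region $B\le2V^{4/3}$.

Let $V_0=1$ if $m<4$, and $V_0=2/m$ if $m\ge4$. We claim that $y\le cZ$ for $V_0\le V\le1$. In the first case this is \eqref{ylarge}. In the second, $Q-h\ge(m-2)V-\frac14\ge\frac34$. Since $Q$ commutes with $\Gamma$, it follows that $F\ge\frac34y$, and \eqref{flux} applies.

Consider now a point $x_*<x_0=\ln V_0$, and put $L=x_0-x_*$. On $[x_*,x_0]$ define
\begin{equation}
I(x)=\int_x^{x_0}D\,dx',\qquad z=y-I,\qquad \omega^2=\nu^2+B\le9 .
\end{equation}
Since $Q-h\ge-\omega^2$, Eq.~\eqref{flux} implies
\begin{equation}\label{pG}
0\le(p,\Gamma p)\le cZ-18I+\omega^2y\le cZ+\omega^2z-9I .
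\end{equation}
Let $\theta=\nu+(1+L)^{-1}+V^{2/3}$, so that $\theta\le3$. From \eqref{y} and \eqref{pG},
\begin{equation}
-z'\le\theta y+\frac{(p,\Gamma p)}{\theta}
\le\Big(\theta+\frac{\omega^2}\theta\Big)z+\frac{cZ}{\theta}+\Big(\theta-\frac9\theta\Big)I ,
\end{equation}
and the last term is nonpositive. We have $\omega^2/\theta\le\nu+2V^{2/3}$, and therefore
\[
\int_{x_*}^x\Big(\theta+\frac{\omega^2}\theta\Big)dx'\le2\nu(x-x_*)+\frac{11}2,\qquad \frac1\theta\le\min\{1+L,1/\nu\}.
\]
Since $z(x_0)=y(x_0)\le cZ$, Gronwall's inequality gives
\begin{equation}
z(x_*)\le cZ\Big(e^{2\nu L}+\min\{1+L,1/\nu\}\int_0^Le^{2\nu s}ds\Big)\le cZ\,w_\nu(e^{-L})^2 .
\end{equation}
By \eqref{pG}, $I\le cZ+\max(z,0)$, so the same bound holds for $y=z+I$. Furthermore $1/V_0\ge(1+m)/5$ and $w_\nu(s/5)\le c\,w_\nu(s)$.

Collecting the three regions, we have on the whole of $[x_-,X]$
\begin{equation}\label{finite}
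|\psi|^2\le cZ\,w_\nu\big((1+m)V\big)^2,\qquad
(\psi,Y\psi)\le cZ\,w_\nu\big((1+m)V\big)^2+cV|\psi|^2 .
\end{equation}
The second inequality follows from the first, from \eqref{Y} and from $y\le|\psi|^2/(6+V)$.

The quantity $Z$ contains only $L^2$ norms of $\psi$ and $f$ on a bounded interval. As shown in the appendix, this allows us to extend \eqref{finite} to all $\psi\in\mathcal D$ and to remove the cutoffs, which gives \eqref{main1} and \eqref{main2}.

\section{Minimal volume and bounce}\label{V}

From now on $M$ is an arbitrary self-adjoint extension of \eqref{M}. We write $\Phi_\nu(s)=\int_0^sw_\nu(s')^2ds'$. This is finite because $\nu<1/2$, and it tends to zero with $s$.

We need one more consequence of the main estimate. Let $m>0$. For $V\ge1/m$, Eq.~\eqref{main2} and $A\ge0$ give
\[
|\psi(V)|^2\le\frac{c\,\mathcal N}{\sqrt{mV}}+c\,\mu\sqrt{V/m}\;|\psi(V)|^2 .
\]
We integrate this, use $\mu\|\psi\|^2\le\mathcal N$, and apply \eqref{main1} for $V<1/m$. We obtain
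\begin{equation}\label{dust}
\int_0^v|\psi(V)|^2dV\le c_\nu\,\mathcal N\Big(\frac1m+\sqrt{\frac vm}\Big).
\end{equation}

\subsection{Minimal volume}

Let $\psi$ be a normalized state in the domain of $M$, and choose
\begin{equation}\label{choice}
m=\max\{\langle M\rangle,0\},\qquad \mu=\max\{b,\|(M-m)\psi\|\}.
\end{equation}
When $\langle M\rangle\ge0$, this means $\mu=\max\{b,\Delta M\}$. The value \eqref{choice} of $\mu$ is positive, since otherwise we could let $\mu\to0$ in \eqref{main1} and conclude that $\psi=0$. We have $\mathcal N\le2\mu$ at all times, and \eqref{main1} gives
\begin{equation}\label{prob}
\sup_tP_t(v)\le c\,\Phi_\nu(\mu v),\qquad
\sup_t\,\langle V^{-\delta}\rangle_t\le c_{\nu,\delta}\,\mu^\delta\quad\text{for }0<\delta<1-2\nu .
\end{equation}

These bounds locate the median of the volume. By \eqref{dust}, $P_t(v)\le2c_\nu(\mu/m+\mu\sqrt{v/m})$. If $m\ge8c_\nu\mu$, this is at most $1/2$ for $v=m/(8c_\nu\mu)^2$. If $m<8c_\nu\mu$, Eq.~\eqref{prob} gives $P_t(v)\le1/2$ for $v$ a small multiple of $1/\mu$. In both cases $\langle V\rangle_t\ge v/2$. Restoring $G$ and $\hbar$, we arrive at
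\begin{equation}\label{vmin}
\inf_{t\in\mathbb R}\,\langle V\rangle_t\ \ge\ \frac{G\hbar^2}{c_\nu}\,\frac{m+\mu}{\mu^2}.
\end{equation}
In particular, for $b=0$ and $\langle M\rangle\ge0$ the mean dust density $\langle M\rangle/\langle V\rangle_t$ never exceeds $c_\nu(\Delta M)^2/G\hbar^2$.

States outside the domain of $M$ do not collapse either. Any normalized $\psi$ is within a distance $\epsilon$ of a state in the domain, and the evolution preserves this distance. By \eqref{prob}, $\limsup_{v\to0}\sup_tP_t(v)\le\epsilon^2$. Hence, {\it for every state},
\begin{equation}\label{every}
\lim_{v\to0}\,\sup_tP_t(v)=0,\qquad \inf_t\,\langle V\rangle_t>0 .
\end{equation}

For the model of \cite{CMP}, with the mass term retained and $\langle M\rangle\ge0$, these results hold with $\mu=\max\{\Delta M,\sqrt{3\Lambda}/2\}$. Since $\nu=1/4$, Eq.~\eqref{prob} becomes $P_t(v)\le c\sqrt{\mu v}$, whatever the value of $m_\phi$.

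Nothing singular happens to these bounds at $|k_{\phi\star}|=1/2$, and large momenta actually improve them. Indeed $A^{1/2}\ge(-\Delta_q)^{1/2}$. If at time $t$ the state contains only momenta conjugate to $q$ of modulus at least $k_0$, integrating \eqref{main2} gives
\begin{equation}
P_t(v)\le c_\nu\,\frac{1+\mu v}{k_0}.
\end{equation}
The median volume then grows at least linearly with $k_0$.

\subsection{The bounce}

Let us now take $b=0$, so that the potentials are nonnegative. We show that {\it the spectrum of $M$ in $[0,\infty)$ is purely absolutely continuous, and every state in this spectral subspace satisfies}
\begin{equation}\label{bounce}
\lim_{t\to\pm\infty}P_t(v)=0\qquad\text{\it for all }v .
\end{equation}

Let $\mathsf E$ be the spectral measure of $M$. We use a theorem of Kato \cite{Kato} (see Theorems XIII.23 and XIII.25 of \cite{RS}). If $T$ is bounded and $\|T\mathsf E(J)\|^2\le K|J|$ for all bounded open intervals $J$, then $\int\|Te^{itM}\psi\|^2dt\le2\pi K\|\psi\|^2$, and the range of $T^*$ lies in the absolutely continuous subspace.

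Take $T=\mathbf 1_{V<v}\,\mathsf E([m_0,\infty))$ with $m_0>0$. The set $J\cap[m_0,\infty)$ lies in an interval of length $|J|$ with midpoint $m\ge m_0$. For a vector in its spectral subspace, the choice $\mu=|J|/2$ gives $\mathcal N\le|J|\,\|\psi\|^2$. Kato's hypothesis thus follows from \eqref{dust}. For a normalized state with dust mass at least $m_0$ we get
\begin{equation}\label{sojourn}
\int_{-\infty}^{\infty}P_t(v)\,dt\le c_\nu\Big(\frac1{m_0}+\sqrt{\frac v{m_0}}\Big).
\end{equation}
Up to a constant, the total time spent below the volume $v$ is at most the Compton time of the dust plus the classical free-fall time.

The function $P_t(v)$ is uniformly continuous in $t$, so \eqref{sojourn} implies \eqref{bounce} for these states. Letting $v\to\infty$ shows that the spectrum in $[m_0,\infty)$ is absolutely continuous. Zero is not an eigenvalue, because $\mu>0$ in \eqref{choice}. Both conclusions therefore extend to $[0,\infty)$ by letting $m_0\to0$.

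Eqs.~\eqref{every} and \eqref{bounce} say that a Universe with positive dust energy comes from infinite volume, stays above a positive minimal mean volume, and expands again to infinity.

\subsection{Sharpness}

All the examples have $n=0$ and $B=0$.

\begin{description}
\item[a)] The bound \eqref{vmin} is optimal up to its constant. For $A=0$ and $\nu=1/4$ we have $M=-\frac14\partial_\rho^2$. Take $\Psi=\eta(\rho)e^{ik\rho}$, with a fixed real normalized $\eta\in C_c^\infty(1,2)$ and any $k\ge0$. Then $\langle V\rangle\le4$, while $\langle M\rangle$ and $(\Delta M)^2$ are both of order $1+k^2$. The two sides of \eqref{vmin} are comparable for all $k$, and remain so under a rescaling of $V$.

\item[b)] The weight $w_\nu$ is optimal. For $A=0$, the Macdonald function $\psi=K_{2\nu}(2\sqrt V)$ is square integrable and satisfies $M\psi=-\psi$. Being real, it is an eigenvector of a self-adjoint extension. As $V\to0$ it behaves like a multiple of $w_\nu(V)$. In particular $\langle V^{-\delta}\rangle$ diverges at $\delta=1-2\nu$, so the range in \eqref{prob} cannot be enlarged.

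\item[c)] The condition $\nu<1/2$ is necessary. The formula
\[
\int_0^\infty r^{s-1}K_\alpha(r)^2dr=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma\big(\tfrac s2\big)^2\,\Gamma\big(\tfrac s2+\alpha\big)\,\Gamma\big(\tfrac s2-\alpha\big),
\]
where $\Gamma$ is Euler's function, gives $\langle V\rangle=(1-4\nu^2)/6$ for the state in b). If $\nu\ge1/2$, take the constant $A=\nu^2-\tilde\nu^2$ and let $\tilde\nu\uparrow1/2$. This produces stationary states with $\mu=1$ and $\langle V\rangle\to0$, so no bound uniform in the potential and in the boundary condition can hold.
\end{description}

\section{Polymer quantization}\label{VI}

In \cite{CMP} the sign of the dust energy was fixed by letting the Universe relax to the ground state of a polymer Hamiltonian. We have made no use of such a state, and in fact there is none.

On the lattice $\rho=j\lambda_\star$, $j\in\mathbb Z$, the polymer momentum is bounded by $1/\lambda_\star$. The regularized operator $\rho^{-2}$ of \cite{CMP} is bounded by $4/\lambda_\star^2$. The only unbounded term is the cosmological one, and for a fixed field momentum
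\begin{equation}
\langle j\lambda_\star|\hat{\mathcal H}^{pol}|j\lambda_\star\rangle=-\tfrac34\Lambda\lambda_\star^2\,j^2+O(1)\longrightarrow-\infty .
\end{equation}
This reflects the known fact that the spectrum of the polymer oscillator is unbounded from above \cite{HHS,BPV}. The minimum found in \cite{CMP} comes from truncating the Mathieu eigenvalues at first order in the polymer parameter $g$. It lies at an occupation number of about $2/g$, where the correction is half the leading term and the truncation is no longer valid.

A positive dust energy can be imposed without a ground state, by restricting the initial state to the range of $\mathsf E((0,\infty))$. The evolution preserves this subspace. It is nontrivial for every extension, since $\langle M\rangle\to+\infty$ on the test functions $\eta(V,q)e^{ikV}$ as $k\to\infty$. This is a condition on the initial state, and we do not claim that the dynamics selects it.

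\section{Conclusion}\label{VII}

We have shown that the absence of collapse in evolutionary quantum cosmology does not depend on solvability, on small momenta, on special wave packets or on the boundary condition at the singularity. For the orderings $0\le\nu<1/2$, the bounds \eqref{prob}--\eqref{every} hold in the isotropic and Bianchi class A models with any smooth scalar potential bounded from below. They cover the complete model of \cite{CMP} and the Bianchi IX extension proposed there. For nonnegative potentials we have also proved that every state of positive dust energy bounces.

When $B=0$ the results carry over to unimodular time. There the prefactor $1/V$ in \eqref{M} is replaced by $1/V^2$, and the variable $\tilde V=V^2$ brings the operator back to our class, with exponents $\gamma_j/2$. The free-field theories of \cite{GT,GM} with a fluid clock are then special cases.

The minimal volume depends on the state through $\langle M\rangle$ and $\Delta M$, and Sec.~\ref{V} shows that this cannot be avoided. Our bounds concern the distribution of the volume, and they do not make the curvature a bounded operator. For $b>0$ they exclude a collapse at all times, but they do not imply that the evolution is periodic. Finally, since the constants do not depend on the number of fields, the method may be of use for inhomogeneous models. The subtraction of the vacuum energy would spoil the positivity of $A$, and we leave this problem open.

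\section{Appendix: operator inequalities and approximation}

\subsection{Proof of Eq.~\eqref{ineq}}

The unique solution $W$ of $\Omega W+W\Omega=H$ is
\[
\mathcal J[H]=\int_0^\infty e^{-s\Omega}He^{-s\Omega}ds ,
\]
and the map $\mathcal J$ preserves inequalities. We have $\Omega'=\mathcal J[Q']$ and $C=\mathcal J[\Omega']$, while $\mathcal J[2Q]=\Omega$ and $\mathcal J[\Omega]=1/2$. Hence \eqref{Q} gives $0\le\Omega'\le\Omega$ and $0\le C\le1/2$.

We differentiate \eqref{C} and use $\{\Omega',C\}=\{\Omega,C^2\}+2C\Omega C$. This gives
\begin{equation}\label{R}
R=\mathcal J[\Omega''-2C\Omega C]-2C^2 .
\end{equation}
We estimate the three terms separately.

\begin{description}
\item[a)] With $G_s=(Q+s)^{-1}$ one has $\Omega=\pi^{-1}\int_0^\infty s^{-1/2}(1-sG_s)\,ds$. Therefore
\[
\Omega'=\frac1\pi\int_0^\infty\!\sqrt s\,G_sQ'G_s\,ds,\qquad
\Omega''=\frac1\pi\int_0^\infty\!\sqrt s\,G_s\big(Q''-2Q'G_sQ'\big)G_s\,ds .
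\]
From $Q'\le2(Q+s)$ we get $(Q')^{1/2}G_s(Q')^{1/2}\le2$, and so $0\le Q'G_sQ'\le2Q'$. With \eqref{Q}, this gives $-4\Omega'\le\Omega''\le2\Omega'$.

\item[b)] We have $C=\mathcal J[\mathcal J[Q']]=\int_0^\infty s\,e^{-s\Omega}Q'e^{-s\Omega}ds$. The Cauchy-Schwarz inequality and $Q'\le2\Omega^2$ give
\[
|(\eta,C\xi)|^2\le(\xi,\Omega'\xi)\int_0^\infty2s^2\big(\eta,\Omega^2e^{-2s\Omega}\eta\big)ds=\tfrac12(\xi,\Omega'\xi)\,(\eta,\Omega^{-1}\eta).
\]
The choice $\eta=\Omega C\xi$ yields $0\le2C\Omega C\le\Omega'$.

\item[c)] Since $0\le C\le1/2$, we have $0\le2C^2\le C$.
\end{description}

Inserting these bounds in \eqref{R}, we find $-6C\le R\le2C$. This implies the last inequality in \eqref{ineq}.

\subsection{From matrices to arbitrary states}

Let $\psi\in\mathcal D$ and $\mu=1$. Fix $x_-$, $\lambda_0$ and $X$, and put $J=[x_--1,X+2]$. The operator
\[
\mathcal L=-V(M-m)=\partial_x^2+A+mV-B-\nu^2
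\]
is a flat wave operator with a smooth real potential. By finite propagation speed, for a source in $C_c^\infty$ it has smooth advanced and retarded solutions, whose support is compact in $q$ over bounded intervals of $x$. On such intervals the measures $dx$ and $dV$ are equivalent.

We first approximate $\psi$ by smooth functions, in the spirit of \cite{Fr}. Take $\chi\in C_c^\infty(\mathbb R)$, equal to one near $J$ and supported in the interior of a compact interval $J'$. Then
\[
\mathcal L(\chi\psi)=g_0+\partial_xg_1,\qquad g_0=\chi\mathcal L\psi-\chi''\psi,\qquad g_1=2\chi'\psi .
\]
Approximate $g_0$ and $g_1$ in $L^2$ by test functions $g_{0,l}$ and $g_{1,l}$ supported in $J'\times\mathbb R^n$, with $g_{1,l}=0$ over $J$. Let $\psi_l$ be the solution of $\mathcal L\psi_l=g_{0,l}+\partial_xg_{1,l}$ that vanishes for large $x$. Then $\mathcal L\psi_l\to\mathcal L\psi$ in $L^2(J\times\mathbb R^n)$.

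To see that $\psi_l\to\psi$ there as well, let $u$ be a test function supported in $J\times\mathbb R^n$. Let $\varphi$ be the solution of $\mathcal L\varphi=u$ that vanishes for large negative $x$. Since $A'\le2A$, Gronwall's inequality for the energy $|\varphi'|^2+(\varphi,(A+1)\varphi)$ bounds $\varphi$ and $\varphi'$ in $L^2(J'\times\mathbb R^n)$ by a fixed multiple of the $L^2$ norm of $u$. The supports of $\varphi$ and $\chi\psi-\psi_l$ meet in a compact set, so
\[
\int(\chi\psi-\psi_l,u)\,dx=\int\big[(g_0-g_{0,l},\varphi)-(g_1-g_{1,l},\varphi')\big]dx .
\]
The right-hand side tends to zero uniformly over $u$ of unit norm, which proves the convergence.

Each $\psi_l$ is in turn a limit in $C^2(J\times\mathbb R^n)$ of finite sums $\sum_ka_k(x)e_k(q)$, with smooth $a_k$ and with $e_k\in C_c^\infty(\mathbb R^n)$ supported in a fixed compact set. Hence such sums approximate $\psi$ and $\mathcal L\psi$ together in $L^2(J\times\mathbb R^n)$.

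For one such sum, let $\Pi$ be the orthogonal projection on the span of the $e_k$. The sum solves the matrix equation \eqref{wave}, with $A$ replaced by $\Pi A\Pi$ and $f$ by $\Pi f$. The compression preserves \eqref{Q}, and $|\Pi f|\le|f|$. Thus \eqref{finite} applies.

Given $\tau>0$, define the bounded operator $T(V)=\min\{(A(V)+mV)^{1/2},\tau\}$, and let $\lambda_0$ be so large that $\lambda\ge\tau$ for $x\ge x_-$. The matrix $Y=\Pi T\Pi$ satisfies $Y^2\le\Pi T^2\Pi\le Q$, and so $Y\le\Omega$ by the operator monotonicity of the square root. It is therefore admissible in \eqref{finite}, and on the range of $\Pi$ its expectation value equals that of $T$.

Passing to a subsequence that converges for almost every $x$, we obtain \eqref{finite} for $\psi$ itself, with $T(V)$ in place of $Y$, almost everywhere on $[x_-,X]$. Now let $X\to\infty$ at fixed $\lambda_0$. The second term of \eqref{Z} tends to zero because $\psi$ and $f$ are square integrable, so $Z$ can be replaced by $\mathcal N$. The resulting bounds do not involve $\lambda_0$. Letting $\tau\to\infty$, by monotone convergence, and then $x_-\to-\infty$, we obtain \eqref{main1} and \eqref{main2}.

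\begin{thebibliography}{99}
\bibitem{KT} K.~V. Kucha\v r and C.~G. Torre, Phys. Rev. D {\bf 43}, 419 (1991).
\bibitem{BK} J.~D. Brown and K.~V. Kucha\v r, Phys. Rev. D {\bf 51}, 5600 (1995).
\bibitem{CMP} F. Cianfrani, G. Montani and F. Pittorino, {\it Nonsingular cosmology from evolutionary quantum gravity}, arXiv:1408.1238.
\bibitem{MMC} R. Moriconi, G. Montani and S. Capozziello, {\it Big-bounce cosmology from quantum gravity: the case of a cyclical Bianchi I universe}, arXiv:1607.04481.
\bibitem{Maeda} H. Maeda, Class. Quantum Grav. {\bf 32}, 235023 (2015), arXiv:1502.06954.
\bibitem{AHH} M. Ali, S.~M. Hassan and V. Husain, Phys. Rev. D {\bf 98}, 086002 (2018), arXiv:1807.03864.
\bibitem{GT} S. Gryb and K.~P.~Y. Th\'ebault, Class. Quantum Grav. {\bf 36}, 035009 (2019), arXiv:1801.05789.
\bibitem{GM} S. Gielen and L. Men\'endez-Pidal, Class. Quantum Grav. {\bf 37}, 205018 (2020), arXiv:2005.05357; {\bf 39}, 075011 (2022), arXiv:2109.02660.
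\bibitem{MSS} D. Mukherjee, H.~S. Sahota and S. Shankaranarayanan, arXiv:2601.20286.
\bibitem{GD} M.~J. Gotay and J. Demaret, Phys. Rev. D {\bf 28}, 2402 (1983).
\bibitem{PB} S. Pal and N. Banerjee, {\it Anisotropic models are unitary: a rejuvenation of standard quantum cosmology}, arXiv:1601.00460.
\bibitem{DM} V. D'Alelio and G. Montani, arXiv:2610.28436.
\bibitem{Ber} H. Bergeron, E. Czuchry, J.-P. Gazeau, P. Ma\l kiewicz and W. Piechocki, Phys. Rev. D {\bf 92}, 124018 (2015), arXiv:1501.07871; H. Bergeron, E. Czuchry, J.-P. Gazeau and P. Ma\l kiewicz, arXiv:1511.05790.
\bibitem{Th} K.~P.~Y. Th\'ebault, Class. Quantum Grav. {\bf 40}, 055007 (2023), arXiv:2209.05905.
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, New York, 1975 and 1978).
\bibitem{GG} M. Ghisi and M. Gobbino, {\it Optimal derivative loss for abstract wave equations}, arXiv:2109.00496.
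\bibitem{Taira} K. Taira, arXiv:2107.10509.
\bibitem{Wald} R.~M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{Misner} C.~W. Misner, Phys. Rev. Lett. {\bf 22}, 1071 (1969).
\bibitem{Kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\bibitem{HHS} G.~M. Hossain, V. Husain and S.~S. Seahra, Phys. Rev. D {\bf 82}, 124032 (2010).
\bibitem{BPV} J.~F. Barbero G., J. Prieto and E.~J.~S. Villase\~nor, Class. Quantum Grav. {\bf 30}, 165011 (2013).
\bibitem{Fr} K.~O. Friedrichs, Trans. Am. Math. Soc. {\bf 55}, 132 (1944).
\end{thebibliography}

\end{document}
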